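\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of global stability for bistable travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that front-like solutions of a scalar bistable
reaction-diffusion equation converge to a travelling wave, uniformly in
space and exponentially in time. Once the solution is confined between
two waves, a weighted norm of its defect in the first-order equation of
the wave satisfies $E'\le-2\gamma E$. This inequality needs no smallness
assumption. It gives the limit and the rate together, in place of the
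usual compactness, spectral or squeezing arguments.
\end{abstract}

\section{Introduction}\label{intro}

The aim of this note is to simplify the proof of a basic fact about front
propagation: a bistable travelling wave attracts, at an exponential rate,
every solution that starts near the correct equilibria at $x=\pm\infty$.
The result is due to Fife \& McLeod \cite{FM}. We treat it in the general
form stated by Gallay \& Risler \cite[Theorem~1.1]{GR}, in which the data
may be large and the potential may have additional wells.

The equation under study is
\begin{equation}\label{equ}
  u_t \,=\, u_{xx}-F'(u)\,,\qquad x\in\R\,,\quad t>0\,,
\end{equation}
with a potential $F\in C^2(\R)$ subject to three conditions:
\begin{gather}
  \liminf_{|u|\to\infty}uF'(u)>0\,,\label{coercive}\\
  F(1)<F(0)=0\,,\qquad F'(0)=F'(1)=0\,,\qquad F''(0)>0\,,\quad F''(1)>0\,,
  \label{wells}\\
  F(u)>0\quad\hbox{whenever } F'(u)=0 \hbox{ and } u\notin\{0,1\}\,.
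  \label{other}
\end{gather}
As in \cite{GR}, we take as given the classical existence result for the
wave (see \cite{AW,FM}): there are a speed $c>0$ and a profile
$h:\R\to(0,1)$, unique up to translation, such that
\begin{equation}\label{hdef}
  h''+ch'-F'(h)=0\,,\qquad h'<0\,,\qquad h(-\infty)=1\,,\quad h(+\infty)=0\,.
\end{equation}
Both limits are approached like $O(e^{-\lambda|y|})$ for some $\lambda>0$.

\begin{theorem}\label{main}
Assume \eqref{coercive}--\eqref{other}. There are constants $\delta>0$ and
$\nu>0$, depending only on $F$, with the following property. If
$u_0\in C^0(\R)$ and
\begin{equation}\label{lims}
  \limsup_{x\to-\infty}|u_0(x)-1|\le\delta\,,\qquad
  \limsup_{x\to+\infty}|u_0(x)|\le\delta\,,
\end{equation}
then \eqref{equ} has a unique global bounded solution with initial value
$u_0$, and for some $x_0\in\R$
\begin{equation}\label{conc}
  \sup_{x\in\R}|u(x,t)-h(x-ct-x_0)|\,=\,O(e^{-\nu t})
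  \qquad\hbox{as } t\to+\infty\,.
\end{equation}
\end{theorem}

The proof in \cite{FM}, written for $0\le u_0\le1$, has three stages. The
solution is first confined between two translates of the wave. A Lyapunov
function and a compactness argument then give convergence, and the
spectrum of the linearized operator gives the rate. Chen \cite{Chen}
replaced the last two stages by a squeezing argument, in which a
quantitative strong maximum principle is applied repeatedly to bring the
two translates together. Pol\'a\v{c}ik \cite{Pol} obtains convergence from
zero number arguments. Gallay \& Risler \cite{GR} avoid comparison by
using energies in frames of different speeds. Their proof covers rapidly
decaying data, the general case being in \cite{Ris}, and it takes the rate
from Sattinger's local theory \cite{Sat}. The variational proof of Muratov
\& Novaga \cite{MN} for cylinders also obtains the rate from the
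linearized operator.

We keep the first stage of \cite{FM} and replace everything after it by
one differential inequality. The function $v(y,t)=u(y+ct,t)$ solves
\begin{equation}\label{eqv}
  v_t\,=\,v_{yy}+cv_y-F'(v)\,.
\end{equation}
Since $h$ is monotone, it solves a first-order equation $h'=-p(h)$. In
terms of the \emph{defect} $w=v_y+p(v)$, equation \eqref{eqv} becomes
\begin{equation}\label{factor}
  v_t\,=\,w_y+\bigl(c-p'(v)\bigr)w\,.
\end{equation}
We read \eqref{factor}, at a fixed time, as a linear ordinary differential
equation for $w$ with source $v_t$. Its coefficient is positive where $v$
is near $1$ and negative where $v$ is near $0$. Integrating inwards from
both ends of the line therefore bounds $w$ by $v_t$, whatever $v$ does on
a bounded interval in between. For a suitable weight $\rho$, the energy
$\frac12\int\rho w^2$ decreases at least at the rate $\int\rho v_t^2$, and
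so it decays exponentially. This leads to the following statement, which
is the heart of the proof.

\begin{proposition}\label{local}
There is $\eps\in(0,1/2)$, and for each $R>0$ there is $\gamma>0$ depending
only on $F$ and $R$, such that the following holds. Let $v$ be a solution
of \eqref{eqv} which satisfies, for some $y_1\in\R$ and all large $t$,
\begin{equation}\label{confined}
  -\eps\le v\le1+\eps \hbox{ on }\R\,,\qquad
  v\ge1-\eps \hbox{ for } y\le y_1-R\,,\qquad
  v\le\eps \hbox{ for } y\ge y_1\,.
\end{equation}
Then there are $x_0\in\R$ and $C>0$ such that, for all $y\in\R$ and all
large $t$,
\begin{equation}\label{locconv}
  |v(y,t)-h(y-x_0)|\,\le\,C\,e^{c|y|/2-\gamma t}\,.
\end{equation}
\end{proposition}

Up to sign, $w$ is the \emph{shape defect function} of An, Henderson \&
Ryzhik \cite{AHR1}, whose work is the closest to ours. They observed, for
monostable equations, that the evolution is a gradient flow for
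$\int e^{cy}w^2$; writing the energy as a square in this way is akin to
Bogomol'nyi's device \cite{Bog}. Convergence rates for monostable fronts
were deduced from pointwise barriers for $w$ in \cite{AHR2}, and from a
weighted Nash inequality for $w$ by Patterson \cite{Pat}. Hardy
inequalities were applied to the linearization at a bistable wave by
Stannat \cite{Sta}. What we add is the bound of the energy by its
dissipation for \emph{every} profile satisfying \eqref{confined}, monotone
or not, close to a wave or not. We also add a choice of integrable weight
that admits data without decay and produces no truncation error.

A comment on the scope of the method is in order. The proof of
Proposition~\ref{local} uses no maximum principle, but we do use the weak
comparison principle to verify \eqref{confined}. The argument is thus a
scalar one, and it is not a substitute for \cite{GR,Ris} in the study of
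systems. Besides \eqref{hdef} and comparison, it relies only on standard
parabolic existence and regularity theory and on the stable manifold
theorem in the plane.

Section~\ref{prelim} contains the comparison arguments.
Proposition~\ref{local} is proved in Section~\ref{locsec}, and
Theorem~\ref{main} in Section~\ref{unif}. The letter $C$ denotes constants
that may depend on the solution, but not on $y$ or $t$.

\section{Preliminary estimates}\label{prelim}

The critical points of $F$ other than $0$ and $1$ form a compact set, by
\eqref{coercive} and \eqref{wells}. By \eqref{other}, $F\ge F_*$ on this
set for some $F_*>0$. We put $\mu=\frac12\min\{F''(0),F''(1)\}$ and fix
$\delta\in(0,1/8)$ so that
\begin{equation}\label{delta}
  F''(s)\ge\mu\quad\hbox{and}\quad F(s)<F_*\qquad\hbox{whenever }
  \operatorname{dist}(s,\{0,1\})\le4\delta\,.
\end{equation}

Let $u_0$ satisfy \eqref{lims}, and choose $B\ge\max\{2,\sup|u_0|\}$ with
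$F'(-B)<0<F'(B)$. The Cauchy problem is locally well posed for bounded
continuous data, and the constants $\pm B$ are barriers. Hence there is a
unique global bounded solution, and $|u|\le B$. By parabolic regularity,
$u_x$, $u_{xx}$, $u_t$ and $u_{xt}$ are bounded and continuous on
$\R\times[t_1,t_2]$ whenever $0<t_1<t_2$. (For $u_{xt}$, note that the
difference quotients of $u$ in time solve the heat equation with a
uniformly bounded source.)

We write $N[\phi]=\phi_t-\phi_{xx}+F'(\phi)$ and $K=\max_{[-B,B]}|F''|$.
The comparison principle is used in the following form: if $\phi\ge-B$, if
$N[\phi]\ge0$ wherever $\phi<B$, and if $\phi\ge u$ on the parabolic
boundary of the region considered, then $\phi\ge u$ in that region. The
symmetric statement holds for subsolutions.

Our first lemma removes the parts of the solution that lie in wells
outside $[0,1]$. The barrier is of the type used in \cite{AW}.

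\begin{lemma}\label{range}
There is $T>0$ such that $-2\delta\le u(\cdot,T)\le1+2\delta$ and
\begin{equation}\label{ends}
  \liminf_{x\to-\infty}u(x,T)\ge1-2\delta\,,\qquad
  \limsup_{x\to+\infty}u(x,T)\le2\delta\,.
\end{equation}
\end{lemma}

\begin{proof}
Take $X>0$ such that $|u_0-1|\le2\delta$ for $x\le-X$ and $|u_0|\le2\delta$
for $x\ge X$. The function $\phi=2\delta+2Be^{(K+1)t+X-x}$ lies above
$u_0$ at $t=0$, and where $\phi<B$ we have
$N[\phi]=K(\phi-2\delta)+F'(\phi)\ge F'(2\delta)>0$. Likewise
$1-2\delta-2Be^{(K+1)t+X+x}$ is a subsolution. So \eqref{ends} holds for
every $T$.

Now let $m=1+2\delta$. We have $F'(m)>0$ and $F'(B)>0$, and $F\ge F_*>F(m)$
at every critical point in $(m,B)$. Hence the minimum of $F$ on $[m,B]$ is
attained only at $m$, and there is $\eta>0$ with
$F(s)-F(m)\ge2\eta(s-m)$ on $[m,B]$. Let $\psi$ be the even function
defined by
\[
  \psi''=F'(\psi)-\eta\,,\qquad \psi(0)=m\,,\quad\psi'(0)=0\,.
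\]
Then $\psi''(0)>0$, and
$\frac12\psi'^2=F(\psi)-F(m)-\eta(\psi-m)\ge\eta(\psi-m)$ as long as
$m\le\psi\le B$. Thus $\psi$ increases from $m$ to $B$ on some interval
$[0,L]$. Put $\sigma_0=\eta/\max_{[0,L]}\psi'$.

For $|\sigma|\le\sigma_0$ and $|x_1|\ge X+L$, consider
$\phi=\psi(x-x_1-\sigma t)$ in the region $|x-x_1-\sigma t|\le L$,
$t\ge0$. It satisfies $N[\phi]=\eta-\sigma\psi'\ge0$, it equals $B$ on the
sides, and $\phi\ge m\ge u_0$ on the base. Therefore
$u(x_1+\sigma t,t)\le m$. Once $t\ge(X+L)/\sigma_0$, every real number is
of the form $x_1+\sigma t$, so $u(\cdot,t)\le1+2\delta$. The same argument
for $-u$, with potential $F(-s)$ and $m=2\delta$, gives
$u(\cdot,t)\ge-2\delta$ for large $t$.
\end{proof}

The second lemma and its proof are those of Fife \& McLeod \cite{FM}.

\begin{lemma}\label{trap}
There is $\ell>0$ such that, for all $y\in\R$ and $t\ge T$,
\begin{equation}\label{trapped}
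  h(y+\ell)-Ce^{-\mu t}\,\le\,v(y,t)\,\le\,h(y-\ell)+Ce^{-\mu t}\,.
\end{equation}
\end{lemma}

\begin{proof}
As $|h'|$ has a positive minimum on the set where $\delta\le h\le1-\delta$,
\eqref{delta} yields $M>0$ such that $F''(h(y)+s)\ge\mu-M|h'(y)|$ for all
$y\in\R$ and $|s|\le3\delta$. Set
\[
  q(t)=3\delta e^{-\mu(t-T)}\,,\qquad \xi(t)=\ell_0+M\int_T^tq(s)\dd s\,,
  \qquad v^\pm=h(y\mp\xi(t))\pm q(t)\,.
\]
By Lemma~\ref{range}, $v^-\le v\le v^+$ at $t=T$ if $\ell_0$ is large.
With $h$ and $h'$ evaluated at $y\mp\xi$,
\[
  \pm\bigl(v^\pm_t-v^\pm_{yy}-cv^\pm_y+F'(v^\pm)\bigr)
  \,=\,Mq|h'|-\mu q+\int_0^qF''(h\pm s)\dd s\,\ge\,0\,.
\]
Hence $v^-\le v\le v^+$ for $t\ge T$, and we take
$\ell=\ell_0+3M\delta/\mu$.
\end{proof}

\section{Local convergence to a travelling wave}\label{locsec}

In this section we prove Proposition~\ref{local}. We begin with the
inequality that will bound the energy by its dissipation. It is the scalar
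case of the usual estimate for an exponential dichotomy \cite{Cop}. Here
and below, $\|\cdot\|$ is the norm of $L^2(\R)$.

\begin{lemma}\label{hardy}
Let $\alpha,\Lambda,R>0$, and let $a:\R\to[-\Lambda,\Lambda]$ be measurable,
with $a\ge\alpha$ on $(-\infty,-R)$ and $a\le-\alpha$ on $(0,\infty)$. Then
\[
  \|W'+aW\|^2\,\ge\,\gamma\,\|W\|^2\quad\hbox{for all } W\in H^1(\R)\,,
  \qquad\hbox{where}\quad\gamma=\frac{\alpha^2}{4}\,e^{-2(\Lambda+\alpha)R}\,.
\]
\end{lemma}

\begin{proof}
Let $G=W'+aW$ and $A(y)=\int_0^ya$. Then $(e^AW)'=e^AG$, and $e^AW\to0$ at
both ends of the line. Consequently
\[
  W(y)=\int_{-\infty}^ye^{A(z)-A(y)}G(z)\dd z\quad(y\le0)\,,\qquad
  W(y)=-\int_y^\infty e^{A(z)-A(y)}G(z)\dd z\quad(y\ge0)\,.
\]
In both integrals $A(z)-A(y)\le(\Lambda+\alpha)R-\alpha|y-z|$. Thus
$|W|\le e^{(\Lambda+\alpha)R}\,e^{-\alpha|\cdot|}*|G|$, and Young's
inequality gives the claim.
\end{proof}

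\noindent\textbf{The first-order equation:}
The phase plane of $\phi''+c\phi'=F'(\phi)$ has saddles at $(j,0)$,
$j=0,1$. Their eigenvalues solve $r^2+cr=F''(j)$, so one is positive and
the other is less than $-c$. By the stable manifold theorem
\cite[Chapter~IX]{Har}, the local stable manifold of $(0,0)$ and the local
unstable manifold of $(1,0)$ are $C^1$ curves tangent to the corresponding
eigenvectors $(1,r)$. The orbit $(h,h')$ is a graph over $(0,1)$, which
coincides near each end with one half of one of these curves. The orbit
and the two curves therefore form the graph of a $C^1$ function $-p$ on a
neighbourhood of $[0,1]$, with $p'(0)>c$ and $p'(1)<0$. By construction,
and because this graph is invariant,
\begin{equation}\label{pdef}
  h'=-p(h)\,,\qquad pp'-cp=F'\,.
\end{equation}
We fix $\eps\in(0,1/2)$ and $\alpha\in(0,c/2]$ so small that $p$ is $C^1$ on
$J=[-\eps,1+\eps]$ and
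\begin{equation}\label{signs}
  p'\ge c+2\alpha\ \hbox{ on }[-\eps,\eps]\,,\qquad
  p'\le0\ \hbox{ on }[1-\eps,1+\eps]\,.
\end{equation}

Let $v$ be as in Proposition~\ref{local}. After a translation, which
affects only $x_0$ and $C$, we may assume that $y_1=0$. From now on $t$ is
large, so that \eqref{confined} holds and $w=v_y+p(v)$ is defined. By
\eqref{pdef},
\[
  w_y+\bigl(c-p'(v)\bigr)w\,=\,v_{yy}+cv_y+cp(v)-p(v)p'(v)\,=\,v_t\,,
\]
which is \eqref{factor}. We introduce the weight and the functionals
\[
  \rho(y)=\begin{cases}e^{cy},&y\le0,\\ e^{-2\alpha y},&y\ge0,\end{cases}
  \qquad E(t)=\frac12\int_\R\rho\,w^2\dd y\,,\qquad
  D(t)=\int_\R\rho\,v_t^2\dd y\,.
\]
Since $\rho$ decays exponentially at both ends, the boundedness of the
derivatives of $v$ justifies all the calculations below.

\medskip\noindent\textbf{Lower bound on $D$:}
The function $W=\sqrt\rho\,w$ belongs to $H^1(\R)$, and \eqref{factor}
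reads
\begin{equation}\label{Weq}
  \sqrt\rho\,v_t\,=\,W_y+aW\,,\qquad a=c-p'(v)-\frac{\rho'}{2\rho}\,.
\end{equation}
By \eqref{confined} and \eqref{signs}, $a\ge c/2\ge\alpha$ for $y<-R$ and
$a\le-\alpha$ for $y>0$. Moreover $|a|\le\Lambda:=2c+\max_J|p'|$.
Lemma~\ref{hardy} gives
\begin{equation}\label{DE}
  D(t)\,\ge\,2\gamma E(t)\,,
\end{equation}
with $\gamma$ depending only on $F$ and $R$.

\medskip\noindent\textbf{Variation of $E$:}
We have $w_t=v_{ty}+p'(v)v_t$. Integrating by parts and using
\eqref{factor}, we get
\[
  E'\,=\,-\int_\R v_t\bigl((\rho w)_y-\rho\,p'(v)w\bigr)\dd y
  \,=\,-D+\int_\R(c\rho-\rho')\,v_tw\dd y\,.
\]
The factor $c\rho-\rho'$ vanishes for $y<0$ and equals $(c+2\alpha)\rho$
for $y>0$. By \eqref{Weq},
\[
  \int_0^\infty\rho\,v_tw\dd y\,=\,\int_0^\infty(W_y+aW)W\dd y
  \,=\,-\frac12W(0,t)^2+\int_0^\infty aW^2\dd y\,\le\,0\,.
\]
Together with \eqref{DE}, this proves
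\begin{equation}\label{decay}
  E'\,\le\,-D\,\le\,-2\gamma E\,,\qquad\hbox{hence}\qquad
  E(t)\le Ce^{-2\gamma t}\,.
\end{equation}

\medskip\noindent\textbf{Passage to the limit:}
By \eqref{decay} and the Cauchy--Schwarz inequality,
\[
  \int_t^{t+1}\|\sqrt\rho\,v_t(\cdot,s)\|\dd s
  \,\le\,\Bigl(\int_t^{t+1}D(s)\dd s\Bigr)^{1/2}\,\le\,E(t)^{1/2}
  \,\le\,Ce^{-\gamma t}\,.
\]
Summing over unit intervals, we see that $v(\cdot,t)$ converges in
$L^2(\rho\dd y)$ to a limit $v_\infty$ with values in $J$, at the rate
$O(e^{-\gamma t})$. Since $p$ is Lipschitz on $J$, it follows from
\eqref{decay} that $v_y=w-p(v)$ converges to $-p(v_\infty)$ in the same
space and at the same rate. Thus $v_\infty'=-p(v_\infty)$, and
\[
  \sup_{y\in\R}\sqrt\rho\,|v-v_\infty|\,\le\,
  \|\sqrt\rho\,(v-v_\infty)\|_{H^1(\R)}\,\le\,Ce^{-\gamma t}\,.
\]
The limit inherits \eqref{confined}, so it takes the value $1/2$. By
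uniqueness for the equation $\phi'=-p(\phi)$, it is a translate
$h(\cdot-x_0)$. As $\rho\ge e^{-c|y|}$, we obtain \eqref{locconv}. \qed

\section{Convergence on the whole line}\label{unif}

We can now prove Theorem~\ref{main}. By Lemma~\ref{trap}, condition
\eqref{confined} holds for some $y_1$ and $R$ and all large $t$, so
Proposition~\ref{local} provides $x_0$ and $\gamma$. Letting $t\to\infty$
in \eqref{trapped} shows that $h(y-x_0)$ lies between $h(y+\ell)$ and
$h(y-\ell)$. Therefore
\[
  |v(y,t)-h(y-x_0)|\,\le\,h(y-\ell)-h(y+\ell)+Ce^{-\mu t}
  \,\le\,C\bigl(e^{-\lambda|y|}+e^{-\mu t}\bigr)\,.
\]
We use this bound for $|y|\ge\gamma t/c$, and \eqref{locconv} for
$|y|\le\gamma t/c$. This gives \eqref{conc} with
\begin{equation}\label{nu}
  \nu\,=\,\min\{\gamma/2\,,\ \lambda\gamma/c\,,\ \mu\}\,.
\end{equation}

So far $\gamma$ depends on $u_0$ through $R$. To remove this dependence,
choose $R_*>0$, depending only on $F$, such that $h(-R_*/2)>1-\eps$ and
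$h(R_*/2)<\eps$. By the uniform convergence just proved, \eqref{confined}
holds for large $t$ with $R=R_*$ and $y_1=x_0+R_*/2$. The preceding
paragraph thus applies with the value of $\gamma$ that corresponds to
$R_*$, and the rate \eqref{nu} then depends only on $F$. \qed

\begin{thebibliography}{99}

\bibitem{AHR1} J. An, C. Henderson, L. Ryzhik,
\textsl{Quantitative steepness, semi-FKPP reactions, and pushmi-pullyu
fronts}, arXiv:2208.02880.

\bibitem{AHR2} J. An, C. Henderson, L. Ryzhik,
\textsl{Front location determines convergence rate to traveling waves},
arXiv:2307.09523.

\bibitem{AW} D. G. Aronson, H. F. Weinberger,
\textsl{Multidimensional nonlinear diffusion arising in population
genetics}, Adv. Math. \textbf{30} (1978), 33--76.

\bibitem{Bog} E. B. Bogomol'nyi,
\textsl{The stability of classical solutions},
Sov. J. Nucl. Phys. \textbf{24} (1976), 449--454.

\bibitem{Chen} X. Chen,
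\textsl{Existence, uniqueness, and asymptotic stability of traveling waves
in nonlocal evolution equations}, Adv. Differential Equations \textbf{2}
(1997), 125--160.

\bibitem{Cop} W. A. Coppel,
\textsl{Dichotomies in Stability Theory}, Lecture Notes in Math.
\textbf{629}, Springer, 1978.

\bibitem{FM} P. C. Fife, J. B. McLeod,
\textsl{The approach of solutions of nonlinear diffusion equations to
travelling front solutions}, Arch. Rational Mech. Anal. \textbf{65} (1977),
335--361.

\bibitem{GR} Th. Gallay, E. Risler,
\textsl{A variational proof of global stability for bistable travelling
waves}, Differential Integral Equations \textbf{20} (2007), 901--926;
arXiv:math/0612684.

\bibitem{Har} P. Hartman,
\textsl{Ordinary Differential Equations}, Wiley, 1964.

\bibitem{MN} C. B. Muratov, M. Novaga,
\textsl{Global exponential convergence to variational traveling waves in
cylinders}, arXiv:1105.1190.

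\bibitem{Pat} R. Patterson,
\textsl{Convergence rates to traveling waves for an FKPP model with
nonlinear advection}, arXiv:2609.03084.

\bibitem{Pol} P. Pol\'a\v{c}ik,
\textsl{Spatial trajectories and convergence to traveling fronts for
bistable reaction-diffusion equations}, in: Contributions to Nonlinear
Elliptic Equations and Systems, Birkh\"auser, 2015.

\bibitem{Ris} E. Risler,
\textsl{Global convergence toward traveling fronts in nonlinear parabolic
systems with a gradient structure}, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire \textbf{25} (2008), 381--424.

\bibitem{Sat} D. H. Sattinger,
\textsl{On the stability of waves of nonlinear parabolic systems},
Adv. Math. \textbf{22} (1976), 312--355.

\bibitem{Sta} W. Stannat,
\textsl{Stability of travelling waves in stochastic bistable
reaction-diffusion equations}, arXiv:1404.3853.

\end{thebibliography}

\end{document}
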